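\documentclass[12pt]{article}
\usepackage{amsmath}
\newcommand{\aeff}{\alpha'_{\rm eff}}
\newcommand{\Riem}{{\rm Riem}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf STRINGY BLACK HOLE ENTROPY AT LARGE $D$}
\vskip 1cm
{\bf Abstract}
\end{center}
The entropy of a Schwarzschild black hole can be written as that of a string with a redshifted tension, but the redshift must be supplied by a classical metric which fails at string scale temperatures. We compute the relation between mass and temperature in tree level string theory, to all orders in $\alpha'$, when the dimension $D$ is large. Earlier work fixed the entropy up to an unknown function of the temperature. We determine this function in closed form, leaving a relative error of order $1/D$. It follows from the reflection coefficient of the two dimensional black hole. The result reproduces the corrections of order $\alpha'$ and $\alpha'^2$ for bosonic and heterotic strings and the $\zeta(3)\alpha'^3$ correction for type II strings. At the Hagedorn temperature the type II entropy is $e^{1-\gamma}/2$ times the Bekenstein--Hawking value.

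\newpage

\section{Introduction}

Halyo, Rajaraman and Susskind \cite{HRS}, following \cite{S}, described the entropy of a black hole as that of one long string with $c=6$ and a tension rescaled by the gravitational redshift. The level of the string is set by the Rindler energy, $E_R=2\sqrt N$. In terms of the inverse Hawking temperature $\beta$, their relations are
\begin{equation}\label{hrs}
\aeff=\Big({\beta\over2\pi}\Big)^2,\qquad {dE_R\over dM}=\sqrt{\aeff},\qquad S=2\pi E_R .
\end{equation}
The input is the function $\beta(M)$. For Schwarzschild black holes it was taken from Einstein's equations, and the output was the Bekenstein--Hawking entropy. This input fails when $\aeff\sim\alpha'$, which is just where a black hole is expected to turn into a string \cite{S,HP}. In a general dimension only the first few corrections to it are known \cite{CMP,My,C}.

More can be done at large $D$, where the region near the horizon becomes the two dimensional black hole \cite{EGT}. Chen and Maldacena \cite{CM} used the exact $SL(2,R)/U(1)$ description of this region to find the horizon radius $r_0(\beta)$ at leading order in $1/D$. This gives $\log S=D\log r_0(\beta)+O(D^0)$, and they left open the remaining factor in $S$. Halder and Jafferis \cite{HJ} proposed a formula for the near horizon entropy of the bosonic theory from a worldsheet replica trick, again using the leading order $r_0(\beta)$. However, $S$ is proportional to $r_0^{D-2}$, so a relative shift of order $1/D$ in the radius changes it by a finite factor. To obtain $S(\beta)$ one needs this shift to all orders in $\alpha'$.

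We will compute the missing factor. For type II strings, with $k=\aeff/\alpha'$ fixed and $D\to\infty$, we find
\begin{equation}\label{main}
{S(\beta)\over S_{BH}(\beta)}=
{\Gamma(1-{1\over k})\over\Gamma(1+{1\over k})}\,
\exp\left[{\psi(1-{1\over k})+\psi(1+{1\over k})\over k}\right]\Big(1+O(1/D)\Big).
\end{equation}
Here $\psi=\Gamma'/\Gamma$, and $S_{BH}(\beta)$ is the entropy in Einstein gravity at the same temperature. The bosonic and heterotic results are in eqn.(\ref{S}).

The idea is that the radius of the horizon sphere acts as a slowly rolling scalar in two dimensions. We show that its effect on the temperature is governed by one function which does not depend on the scalar potential. We then evaluate this function for a different potential, where conformal field theory gives the answer.

We work at string tree level, order by order in $\alpha'$. The series we obtain converges for $k>1$. We use the standard equivalence between the worldsheet theory and the effective action that reproduces the S--matrix. The heterotic case needs one more assumption, stated at the end of section 2. From now on $\alpha'=1$.

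\section{The effective action}

The Euclidean action for the metric and dilaton is
\begin{equation}\label{act}
I=-{1\over16\pi G_N}\int\sqrt G\,e^{-2\Phi}\left[\Lambda+R+4(\nabla\Phi)^2+W\right].
\end{equation}
As in \cite{CM}, a linear dilaton in an extra flat direction lets us choose $D$ and $\Lambda$ freely. We take $W$ to be a sum of complete contractions of the tensors $\nabla^q\Riem$, with coefficients independent of $D$, such that
\begin{itemize}
\item[(a)] the dilaton does not appear in $W$;
\item[(b)] no two indices of the same factor are contracted with each other;
\item[(c)] the only term with two factors is $\eta\,\Riem^2$.
\end{itemize}
Here $\eta=0,{1\over4},{1\over8}$ for type II, bosonic and heterotic strings. This form is familiar at low orders \cite{MT,G}. We first work out its consequence and then explain why it is available at every order.

Consider a metric $g_{ab}dx^adx^b+e^{2\sigma(x)}d\hat s^2$, where $d\hat s^2$ is flat space or a unit sphere of large dimension $n$. Let the derivatives of $\sigma$ be $O(1/n)$, and for the sphere let $e^\sigma$ be of order $n$. In an orthonormal frame, the components of $\nabla^q\Riem$ with no internal index are those of $g$. The others are built from Kronecker deltas, and each delta comes with a factor $O(1/n)$. This is true of
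\begin{equation}\label{curv}
\begin{split}
R_{aibj}&=-(\nabla_a\nabla_b\sigma+\nabla_a\sigma\nabla_b\sigma)\,\delta_{ij},\\
R_{ijkl}&=\big(\epsilon e^{-2\sigma}-(\nabla\sigma)^2\big)(\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}),
\end{split}
\end{equation}
where $\epsilon=1$ for the sphere and $\epsilon=0$ for flat space. It is preserved by differentiation, because the mixed connection coefficient is $\delta_{ij}\nabla_a\sigma$.

A closed loop of deltas gives a factor $n$, and by (b) it contains at least two deltas. Thus $W=W(g)+nU(\sigma,\sigma)+O(1/n^2)$. Here $U$ is a quadratic form in the derivatives of $\sigma$, whose coefficients are built from $g$ alone and do not depend on $n$. Define
\begin{equation}
\lambda=\sqrt n\,\sigma,\qquad e^{-2\phi}={\Omega\,e^{n\sigma-2\Phi}\over16\pi G_N},
\end{equation}
where $\Omega$ is the volume of $d\hat s^2$. Up to terms of order $1/n^2$ the action becomes
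\begin{equation}\label{red}
I=-\int\sqrt g\,e^{-2\phi}\left[R+4(\nabla\phi)^2+W(g)+V(\lambda)-(\nabla\lambda)^2+U(\lambda,\lambda)\right],
\end{equation}
with $V=\Lambda+\epsilon\,n(n-1)e^{-2\sigma}$.

Now suppose that (a)--(c) hold below some order in $\alpha'$, and set $\Lambda=0$. The lowest order equations $R_{\mu\nu}=-2\nabla_\mu\nabla_\nu\Phi$ and $\nabla^2\Phi=2(\nabla\Phi)^2$, with the Bianchi identities, let us remove all self-contractions at this order by field redefinitions. A term with two curvature factors and extra derivatives can be integrated by parts. This produces a self-contraction, and so it is traded for terms with more factors.

Next we delete all terms of this order which contain the dilaton. Graviton amplitudes are unchanged at this order, since $\Phi$ is constant in the lowest order solution for gravitons. Amplitudes with dilatons follow from them by running the idea of \cite{EGT} backwards. Add $n$ flat directions and accompany each wave $\delta\phi$ by a wave $\sigma=-2\delta\phi/n$. Then $\Phi$ is constant and the wave is a pure graviton. As $n\to\infty$ the added waves do not affect the amplitudes of the new action, by eqn.(\ref{red}). They do not affect the string amplitudes either, since their vertex operators carry a polarization $\delta_{ij}/n$ and the deltas again close in loops of length at least two. The new action therefore has the correct S--matrix at this order, which completes the induction.

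This argument applies to the type II and bosonic theories, where $B_{\mu\nu}=0$ is a consistent truncation. The heterotic action also contains a three form with a Chern--Simons term. It vanishes by symmetry on the black hole and does not enter the quadratic action of the waves used below. In that case we assume (a)--(c) for the remaining terms.

\section{A black hole in 2 dimensions}

Let $g$ be two dimensional. For a constant potential $V=Q^2$, the black hole of the action (\ref{red}) is the $SL(2,R)/U(1)$ cigar \cite{W,DVV}. Far from the tip $ds^2=dt^2+d\ell^2$ and $e^{-2\phi}\propto e^{Q\ell}$. We put $k=4/Q^2$, so that the bosonic $SL(2,R)$ current algebra has level $k+2$. The mass is proportional to the value of $e^{-2\phi}$ at the tip. The inverse temperature $\beta_0=2\pi\sqrt{\aeff}$ is independent of the mass and is known exactly \cite{DVV,GK2,CM}:
\begin{equation}\label{tab}
\begin{array}{l|c|c}
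 &\aeff& b\equiv d\log\aeff/d\log k\\ \hline
\text{type II}&k&1\\
\text{bosonic}&k+2&k/(k+2)\\
\text{heterotic}&{1\over4}\big(\sqrt k+\sqrt{k+2}\big)^2&\sqrt{k/(k+2)}
\end{array}
\end{equation}

Now let the potential vary slowly. By the vacuum we mean the solution with $ds^2=dt^2+d\ell^2$ in which $\lambda$ rolls slowly. To leading order it obeys
\begin{equation}\label{roll}
-2{d\phi\over d\ell}=\sqrt V,\qquad {d\lambda\over d\ell}=-{J\over2\sqrt V},\qquad J\equiv V'(\lambda).
\end{equation}
A black hole approaches the vacuum at large $\ell$, with a difference that falls like $e^{2\phi}$.

Choose a point of the vacuum at a finite distance from the horizon, and expand in $J$ about the values there. At zeroth order the solution is the cigar with $Q^2=V$. At first order $\lambda$ obeys a linear equation with the constant source $J$. The regular solution is unique up to a constant, which is fixed by matching to the vacuum. At second order the metric and dilaton obey linear equations with sources proportional to $J^2$, and regularity at the horizon fixes $\beta$. No higher derivative of $V$ has entered so far.

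The only free parameter is the position of the horizon, or equivalently the mass. The mass is a conserved charge and may be evaluated at any radius. We evaluate it many lengths $1/Q$ from the horizon, but before $V$ has changed appreciably. To leading order it is then the mass of the cigar. Since a constant shift of $\phi$ only rescales the action, we conclude that
\begin{equation}
\beta=\beta_0(V)+J^2\,C(V,Me^{2\phi})+O(J^4,J^2V''),
\end{equation}
with the same function $C$ for every potential.

By eqn.(\ref{roll}), moving the chosen point by $\delta\ell$ changes $V$ by $-J^2\delta\ell/2\sqrt V$. Since $d\beta_0/dV\ne0$, there is exactly one choice for which $C=0$. Hence there is a function $\mu(V)$, independent of the potential, such that
\begin{equation}\label{rule}
\beta=\beta_0(V)+O(J^4,J^2V'')\quad\text{at the point where}\quad M=\mu(V)\,e^{-2\phi}.
\end{equation}
In this rule $V$ and $\phi$ are evaluated in the vacuum.

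To find $\mu$ we need one potential for which $\beta(M)$ can be computed. Take flat internal directions $y^i$, set $\Lambda=Q^2$, and add a gravitational wave
\begin{equation}
\delta G_{ij}=2\sqrt2\,\lambda(x)\,e_{ij}\cos(p\cdot y),\qquad e_{ii}=0,\quad p_ie_{ij}=0,\quad e_{ij}e_{ij}=1 .
\end{equation}
We work to second order in $\lambda$ and expand in $p$. A component of $\nabla^q\Riem$ which is linear in the wave and has $2+m$ internal indices is of order $p^m$. The components with $m=0$ are those of section 2 with $\sigma\delta_{ij}$ replaced by $\delta G_{ij}/2$, so they give the same form $U$. For constant $\lambda$ the metric is a direct product, so an undifferentiated $\lambda$ occurs only in purely internal components. The lowest of these is the internal Riemann tensor, whose square averages to $4p^4\lambda^2$. We therefore obtain the action (\ref{red}) with
\begin{equation}\label{Vw}
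V=Q^2-(p^2-4\eta p^4)\lambda^2 .
\end{equation}

On the solution $\nabla\lambda=O(p^2\lambda)$, so all other terms are $O(p^6)$, with one possible exception. This is the internal $\Riem^2$ times a function of the curvature of $g$. The same term would appear for any weakly curved internal space in a direct product. But the sigma model on a product factorizes, and the internal factor affects the cigar only through its central charge, which is the constant already included in $V$. Such a term cannot shift $\beta$. So the rule (\ref{rule}) holds for the wave up to $O(p^6\lambda^2)$.

Far from the tip only the two-factor term of $W$ contributes to the wave equation, which becomes, exactly in $p$,
\begin{equation}\label{wave}
{\cal D}\,(1+4\eta{\cal D})\,\lambda=0,\qquad {\cal D}=\partial_\ell^2+Q\partial_\ell-p^2 .
\end{equation}
Fix the origin of $\ell$ by $e^{-2\phi}=e^{Q\ell}$ and write $p^2=Q^2j(j+1)$. The solution which is regular at the tip behaves as
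\begin{equation}\label{modes}
\lambda\to A\left(e^{jQ\ell}+{\cal R}\,e^{-(j+1)Q\ell}\right).
\end{equation}
Its vertex operator is $e_{ij}\partial y^i\bar\partial y^j\cos(p\cdot y)$ times the cigar primary of spin $j$ with no momentum or winding. The reflection coefficient of this primary is the same in the three theories and is known exactly \cite{T,GK1}:
\begin{equation}\label{refl}
{\cal R}=\Big({M\over M_1}\Big)^{2j+1}{\Gamma(-2j-1)\,\Gamma(j+1)^2\over\Gamma(2j+1)\,\Gamma(-j)^2}\;e^{f(2j+1)},
\qquad f(z)=\log{\Gamma(1-z/k)\over\Gamma(1+z/k)} .
\end{equation}
The dependence on $M$ follows from translating the tip. The constant $M_1(k)$ does not depend on $j$, and we will determine it below.

One point needs care. Eqn.(\ref{refl}) refers to normal ordered exponentials of the asymptotic free field, whereas $\lambda$ is a field of the action (\ref{act}). The two could differ by a factor $Z(a)$ on each mode $e^{a\ell}$, which would change $f$. To exclude this, consider three waves on the linear dilaton background with
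\begin{equation}
p_r^2=a_r(a_r+Q),\qquad \sum_rp_r=0,\qquad\sum_ra_r=-Q .
\end{equation}
These conditions imply $K_r\cdot K_s=0$ for $r\ne s$, where $K_r=(a_r,ip_r)$. Let $e_1=e_2$ lie along directions in which $e_3$ and the momenta have no components. Free field contractions give an amplitude proportional to $e_3^{ij}p_{1i}p_{2j}$ with no $\alpha'$ correction, and the Einstein term gives the same.

The terms in $W$ do not contribute to this amplitude. A term with three factors has at least six momenta. Only two can be contracted with $e_3$, and by (b) the others form the vanishing products $K_r\cdot K_s$. The term $\Riem^2$ is proportional to $\nabla_\mu\nabla_\nu\lambda_1\nabla^\mu\nabla^\nu\lambda_2$, which integrates by parts to
\begin{equation}
\Delta\lambda_1\,\Delta\lambda_2-(R_{\mu\nu}+2\nabla_\mu\nabla_\nu\Phi)\nabla^\mu\lambda_1\nabla^\nu\lambda_2,
\qquad\Delta=\nabla^2-2\nabla\Phi\cdot\nabla ,
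\end{equation}
and this vanishes on shell. Hence $Z(a_1)Z(a_2)Z(a_3)$ is constant when $\sum a_r=-Q$. It follows that $\log Z$ is linear in $a$, and such a factor is absorbed in $M_1$.

We can now compute the temperature. Take $j$ slightly negative, so that $\lambda$ dies off at infinity. This is allowed because the reduced action is polynomial in $p^2$ at each order in $\alpha'$. The leading change of the entropy at fixed mass is minus the change of the Euclidean action (see e.g.\ \cite{RS}). Here this is the quadratic action of $\lambda$, less that of the vacuum with the same boundary values.

On shell the difference is a boundary term. Contributions in which the black hole perturbs the metric or dilaton fall like $e^{2jQ\ell}$ and drop out. What remains is the Wronskian of the two modes in eqn.(\ref{modes}). It has its two derivative value, because the second factor in eqn.(\ref{wave}) equals one on shell. Thus
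\begin{equation}\label{dS}
\delta S=-\beta_0\lim_{\ell\to\infty}e^{Q\ell}\lambda\,(\partial_\ell-jQ)\lambda=\beta_0\,Q\,(2j+1)A^2{\cal R}.
\end{equation}

At the point specified in eqn.(\ref{rule}) the vacuum has $\lambda^2=A^2(M/\mu)^{2j}$. The ratio of gamma functions displayed in ${\cal R}$ equals ${j\over2(2j+1)}\,(1+O(j^3))$. Differentiating eqn.(\ref{dS}) with respect to $M$ gives
\begin{equation}\label{one}
\delta\beta={\beta_0Q\,e^{f(1)}\over2M_1}\,\lambda^2j\left[1+2j\Big(1+f'(1)+\log{\mu\over M_1}\Big)+O(j^2)\right].
\end{equation}
On the other hand eqns.(\ref{rule}) and (\ref{Vw}), with $Q^2d\beta_0/dQ^2=-b\beta_0/2$, give
\begin{equation}\label{two}
\delta\beta={b\beta_0\over2}\,\lambda^2j\left[1+j\,(1-4\eta Q^2)+O(j^2)\right].
\end{equation}
The terms of order $j$ fix $M_1=Qe^{f(1)}/b$. The terms of order $j^2$ then fix
\begin{equation}\label{mu}
\mu={Q\over b}\,\exp\left[-{1\over2}-{8\eta\over k}-h(k)\right],
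\end{equation}
where
\begin{equation}\label{h}
h(k)=f'(1)-f(1)=\sum_{m=1}^\infty{4m\over2m+1}\,{\zeta(2m+1)\over k^{2m+1}} .
\end{equation}
The function $e^{-h}$ is the one displayed in eqn.(\ref{main}).

\section{Schwarzschild Black Holes}

We now apply the same rule to the Schwarzschild black hole. The internal space is the sphere of dimension $n=D-2$, and $\Lambda=0$. The vacuum is flat space in polar coordinates, which is an exact solution:
\begin{equation}
e^\sigma=\ell=r,\qquad V={n(n-1)\over r^2},\qquad e^{-2\phi}={\Omega\,r^n\over16\pi G_N}.
\end{equation}
Here $J^2=4V^2/n$ and $V''=4V/n$. The error in eqn.(\ref{rule}) is therefore $O(1/n^2)$, like the terms dropped from the action (\ref{red}).

Given $\beta$, define $k$ by the table (\ref{tab}) and put
\begin{equation}
r_k={D-3\over2}\sqrt k .
\end{equation}
The rule selects the radius $r^2={1\over4}n(n-1)k\,(1+O(1/n^2))$, so that $r^n=e^{1/2}r_k^n\,(1+O(1/n))$. The factor $e^{1/2}$ cancels the one in eqn.(\ref{mu}), and the mass is
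\begin{equation}\label{M}
M={n\,\Omega\,r_k^{n-1}\over16\pi G_N\,b}\;e^{-8\eta/k-h(k)}\,\Big(1+O(1/n)\Big).
\end{equation}

Since $d\log M/d\log\beta=n/b+O(1)$, the integrals $S=\int\beta\,dM$ and $\beta F=\int M\,d\beta$ for the entropy and free energy are dominated by their upper ends. Up to relative errors $O(1/n)$ they give $S=\beta M$ and $F=bM/n$. We arrive at
\begin{equation}\label{S}
S=2\pi E_R={\Omega\,r_k^{D-2}\over4G_N}\;{\cal P}(k)\,e^{-h(k)}\,\Big(1+O(1/D)\Big),
\end{equation}
where ${\cal P}=b^{-1}\sqrt{\aeff/k}\;e^{-8\eta/k}$, that is
\begin{equation}
{\cal P}=\begin{cases}
1&\text{type II},\\[2pt]
(1+2/k)^{3/2}\,e^{-2/k}&\text{bosonic},\\[2pt]
{1\over2}\big(1+2/k+\sqrt{1+2/k}\,\big)\,e^{-1/k}&\text{heterotic}.
\end{cases}
\end{equation}
For type II strings $r_k$ is the Einstein radius at the given temperature, and this is eqn.(\ref{main}). As $k\to\infty$ all three formulae reduce to the Bekenstein--Hawking entropy with the correct coefficient.

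The bosonic formula of \cite{HJ} shares the factor $(1+2/k)^{3/2}$. It has $1-1/k$ in place of $e^{-2/k-h}$, and the radius $D\sqrt k/2$ in place of $r_k$. It was matched to the first $\alpha'$ correction at fixed horizon radius. As a function of temperature it differs from ours already at that order, where we will see that eqn.(\ref{S}) is correct.

\section{The first corrections}

Apart from $\eta$, no coefficient in $W$ was used above. The known terms therefore test the result. Let $x=1/\aeff$, and let $F_0=\Omega r_\beta^{n-1}/16\pi G_N$ with $r_\beta=(n-1)\beta/4\pi$ be the Einstein free energy. Eqn.(\ref{M}) says that
\begin{equation}
\log{F\over F_0}={n-1\over2}\log(kx)-{8\eta\over k}-h(k)+O(1/n).
\end{equation}
Expanding in $x$, we predict
\begin{equation}\label{pred}
\log{F\over F_0}=\begin{cases}
-{4\over3}\zeta(3)x^3-{8\over5}\zeta(5)x^5-\dots&\text{type II},\\[2pt]
-(n+1)x-(n+3)x^2-\dots&\text{bosonic},\\[2pt]
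-{1\over2}(n+1)x-{1\over8}(n+7)x^2-\dots&\text{heterotic}.
\end{cases}
\end{equation}
The terms proportional to $n$ follow from the leading order radius. The test lies in the terms of order $n^0$.

For type II strings the $R^4$ correction in any dimension is given by eqns.(26) and (46) of \cite{C}:
\begin{equation}\label{chen}
{\delta F\over F_0}=-\zeta(3)\,x^3\,{(D-2)(4D^4-51D^3+242D^2-489D+330)\over3(D-3)^5}.
\end{equation}
The fraction tends to $4/3$, as predicted.

For the other two theories we work to order $\alpha'^2$. The Ricci tensor is $O(\eta)$, so to this order $\Riem^2$ may be replaced by the Gauss--Bonnet density $E$. The Einstein frame Lagrangian is then $R-{4\over n}(\nabla\Phi)^2+\eta e^{-4\Phi/n}E$, plus terms cubic in the curvature. We use units with $r_\beta=1$ and restore the scale by $r_\beta^{-2}=4x/(n-1)^2$. There are three contributions.

The first comes from the Gauss--Bonnet term at constant dilaton. The mass and entropy of \cite{MS} show that $F/F_0$ is the extremum over $r$ of
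\begin{equation}
nr^{n-1}-(n-1)r^n+\eta\,n(n-1)\left[(n-2)r^{n-3}-2(n-1)r^{n-2}\right].
\end{equation}
Expanding about $r=1$ gives
\begin{equation}
\log{F\over F_0}=-\eta\,n^2(n-1)-{\eta^2\over2}\,n(n-1)(n^3+3n^2-4n-4).
\end{equation}
At large $n$ this is $-4\eta(n+1)x-8\eta^2(n+6)x^2$. The first term is the correction of \cite{CMP}.

The second comes from the dilaton, which obeys $\nabla^2\Phi=\eta E/2$ with $E=n^2(n^2-1)r^{-2n-2}$. Integrating once,
\begin{equation}
(r^n-r)\,\partial_r\Phi={\eta\over2}\,n^2(n-1)(1-r^{-n-1}).
\end{equation}
It contributes $-{4\over n}\int_1^\infty(r^n-r)(\partial_r\Phi)^2dr\simeq-\eta^2n^4/2$, which is $-8\eta^2x^2$.

The third comes from the cubic terms. They are absent for the heterotic string, and for the bosonic string they are \cite{MT}
\begin{equation}
{1\over16}R^{\mu\nu}{}_{\alpha\beta}R^{\alpha\beta}{}_{\kappa\rho}R^{\kappa\rho}{}_{\mu\nu}
-{1\over12}R^{\mu\nu}{}_{\alpha\beta}R^{\nu\kappa}{}_{\beta\gamma}R^{\kappa\mu}{}_{\gamma\alpha}.
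\end{equation}
On the Schwarzschild metric the two contractions are $8\rho^3$ and $6\rho^3/n$, up to $O(\rho^3/n^2)$, where $\rho={1\over2}n(n-1)r^{-n-1}$. Integrating with the weight $-r^n$ gives $-{1\over2}(n-1)x^2$.

The total coefficient of $x^2$ is $-{1\over2}(n+7)-{1\over2}(n-1)=-(n+3)$ for the bosonic string and $-{1\over8}(n+7)$ for the heterotic string. Both orders agree with eqn.(\ref{pred}) in both theories.

\section{Long Strings and Entropy}

We can now return to the string of eqn.(\ref{hrs}). For type II strings, eqn.(\ref{M}) gives the effective string scale and the level at fixed mass:
\begin{equation}
{\aeff\over\aeff{}^{(0)}}=1+{2h(k)\over D}+O(D^{-2}),\qquad
{N\over N^{(0)}}=1+{2h(k)\over D}+O(D^{-2}).
\end{equation}
The superscript marks the values found in \cite{HRS}. All the coefficients in $h$ are positive, so every order in $\alpha'$ that contributes lowers the tension and raises the entropy.

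In each theory the flat space Hagedorn temperature is reached at $k=2$, where the series is still convergent. Using $\psi({1\over2})=-\gamma-2\log2$, with $\gamma$ Euler's constant, we find $e^{-h(2)}=e^{1-\gamma}/2$. The black hole at this temperature has entropy
\begin{equation}
S={\Omega\over4G_N}\Big({D-3\over\sqrt2}\Big)^{D-2}\times
\begin{cases}
{1\over2}\,e^{1-\gamma}&\text{type II},\\[2pt]
\sqrt2\,e^{-\gamma}&\text{bosonic},\\[2pt]
{1\over4}(2+\sqrt2)\,e^{1/2-\gamma}&\text{heterotic},
\end{cases}
\end{equation}
and mass $S/\beta$, up to relative errors $O(1/D)$. The correspondence principle \cite{HP} estimates this mass only parametrically.

Chen and Maldacena argued that the near horizon solution survives down to $k=1$, where the thermal winding mode spreads out and dominates the entropy \cite{CM}. For type II strings this is the point $\aeff=\alpha'$, at which the tension is not rescaled at all. It is also the first singularity of our formula:
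\begin{equation}\label{sing}
e^{-h(k)}\propto{1\over k-1}\,\exp\Big(-{1\over k-1}\Big),\qquad k\to1 .
\end{equation}

The following estimate, which is a check and not part of the derivation, recovers this behavior from the long string. The winding mode $\chi$ has mass squared $k-2$ in flat space. The field $r^{n/2}\chi$ thus sees the potential $k-2+n^2/4r^2$, which equals $(k-1)^2/k$ at a horizon of radius $r_h\simeq n\sqrt k/2$. For $k$ near one its probability density falls like $e^{-2(k-1)(r-r_h)}$. The mass it carries is then proportional to $r_h^n/(k-1)$, and its mean distance from the horizon is $1/(2k-2)$.

The potential has slope $-4/n$, so its mean is lower than its horizon value by $2/(n(k-1))$. The temperature must compensate for this, which requires
\begin{equation}
k={4r_h^2\over n^2}+{2\over n(k-1)},\qquad\text{so that}\qquad r_h^n\propto r_k^n\,e^{-1/(k-1)} .
\end{equation}
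Both factors in eqn.(\ref{sing}) are reproduced. This tests the large order behavior of the series (\ref{h}).

\section{Discussion}

At large $D$ the redshifted tension of a Schwarzschild black hole can be computed in string theory, without taking it from Einstein's equations. The required information lies in the first two terms of the expansion of the cigar reflection coefficient about $j=0$. The odd zeta values in the entropy all come from the stringy gamma functions in that coefficient. The terms from $\zeta(5)$ onward are predictions for the higher orders of the effective action.

Our calculation is thermodynamic and does not count microstates. It takes $D\to\infty$ at fixed $k$ and is not uniform as $k\to1$. It does not control effects that are nonperturbative in $\alpha'$, although the agreement near $k=1$ suggests that the summed series misses none at this order in $1/D$. We also have no bound on the error in the critical dimension. The one type II coefficient that can be compared is close: eqn.(\ref{chen}) gives $1.37$ at $D=10$, against $4/3$ at infinite $D$. The next order in $1/D$ involves the $J^4$ term in eqn.(\ref{rule}), and would require a four point function on the cigar.

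\begin{thebibliography}{99}
\bibitem{HRS} E. Halyo, A. Rajaraman and L. Susskind, ``Braneless black holes,'' hep-th/9605112.
\bibitem{S} L. Susskind, ``Some speculations about black hole entropy in string theory,'' hep-th/9309145.
\bibitem{HP} G. Horowitz and J. Polchinski, ``A correspondence principle for black holes and strings,'' hep-th/9612146.
\bibitem{CMP} C. Callan, R. Myers and M. Perry, ``Black holes in string theory,'' Nucl. Phys. B311 (1989) 673.
\bibitem{My} R. Myers, ``Superstring gravity and black holes,'' Nucl. Phys. B289 (1987) 701.
\bibitem{C} Y. Chen, ``Revisiting $R^4$ higher curvature corrections to black holes,'' arXiv:2107.01533.
\bibitem{EGT} R. Emparan, D. Grumiller and K. Tanabe, ``Large-$D$ gravity and low-$D$ strings,'' arXiv:1303.1995.
\bibitem{CM} Y. Chen and J. Maldacena, ``String scale black holes at large $D$,'' arXiv:2106.02169.
\bibitem{HJ} I. Halder and D. Jafferis, ``Stretched horizon, replica trick and off-shell winding condensate, and all that,'' arXiv:2402.00932.
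\bibitem{MT} R. Metsaev and A. Tseytlin, Phys. Lett. B185 (1987) 52; Nucl. Phys. B293 (1987) 385.
\bibitem{G} M. Garousi, ``Effective action of bosonic string theory at order $\alpha'^2$,'' arXiv:1907.06500.
\bibitem{W} E. Witten, ``On string theory and black holes,'' Phys. Rev. D44 (1991) 314.
\bibitem{DVV} R. Dijkgraaf, H. Verlinde and E. Verlinde, ``String propagation in a black hole geometry,'' Nucl. Phys. B371 (1992) 269.
\bibitem{GK2} A. Giveon and D. Kutasov, ``The charged black hole/string transition,'' hep-th/0510211.
\bibitem{T} J. Teschner, ``On structure constants and fusion rules in the $SL(2,C)/SU(2)$ WZNW model,'' hep-th/9712256.
\bibitem{GK1} A. Giveon and D. Kutasov, ``Little string theory in a double scaling limit,'' hep-th/9909110; A. Giveon, N. Itzhaki and D. Kutasov, ``Stringy horizons,'' arXiv:1502.03633.
\bibitem{RS} H. Reall and J. Santos, ``Higher derivative corrections to Kerr black hole thermodynamics,'' arXiv:1901.11535.
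\bibitem{MS} R. Myers and J. Simon, ``Black hole thermodynamics in Lovelock gravity,'' Phys. Rev. D38 (1988) 2434.
\end{thebibliography}

\end{document}
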